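\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Echo Dephasing by Disordered Nuclear Quadrupoles at Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nuclear quadrupoles make polarization echoes in glasses sensitive to a magnetic field, but the disorder average of this effect has been known only in limiting cases or numerically. We reduce it to a single integral of a closed-form function, valid at every field, for a tunnel system weakly coupled to each of any number of spin-3/2 nuclei with Gaussian field gradients. The zero-field peak has a parameter-free shape built from $(\sin z/z)^3$. It is followed by a broad minimum whose position does not depend on the waiting time.
\end{abstract}

\maketitle

At millikelvin temperatures, fields of about ten millitesla strongly change the polarization echoes of non-magnetic glasses and mixed crystals \cite{Lud02,Ens02,Lud03}. In multicomponent glasses the amplitude has a peak at zero field, whose width is inversely proportional to the waiting time $t_{\rm w}$, and it saturates at a higher value in strong fields. W\"urger, Fleischmann, and Enss traced this behavior to nuclear quadrupole moments \cite{WFE}, and isotope substitution has confirmed their mechanism \cite{Nag04,Bar13}.

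The theory of Ref.~\cite{WFE} treats one nucleus in an axial electric field gradient (EFG). Its weak-field formula contains a fitted distribution $p(x)$ and fitted weights $b_\beta$, its strong-field law has an undetermined coefficient, and the range in between is left open. The theory was developed further by W\"urger \cite{Wue04} and by Parshin \cite{Par04}, who expressed the echo, to second order in the coupling, through the levels and matrix elements of any number of nuclei. Shumilin and Parshin evaluated this expression in limiting cases and numerically \cite{Shu09}. They considered the diagonalization and subsequent averaging intractable in general form, even for spin $I=1$.

Here we show that both steps can be done exactly for $I=3/2$, the spin of $^{7}$Li, $^{11}$B, $^{23}$Na, and $^{39}$K, in the standard Gaussian model of EFG disorder. The average covers the magnitude, asymmetry, and orientation of the EFG. We first recall the spin hamiltonian and the echo reduction factor, then state and derive the result, and work out its consequences for weak, intermediate, and strong fields. We close with a comparison to published data.

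Consider a two-level system (TLS) with asymmetry $\Delta$, tunnel matrix element $\Delta_0$, and splitting $E=(\Delta^2+\Delta_0^2)^{1/2}$. As usual \cite{Par04}, we assume that $E$, the temperature, and the spectral width of the pulses are large compared to the nuclear splittings, and we neglect interactions between nuclei. We put $\hbar=1$.

With the Zeeman frequency $\omega_{\rm Z}=g\mu_{\rm N}B$, the hamiltonian of a spin $3/2$ in a general EFG is
\begin{equation}
V(\mathbf q)=\omega_{\rm Z}I_z+\tfrac12\sum_{a=0}^4q_a\Gamma_a . \label{V}
\end{equation}
Here $\Gamma_0=I_z^2-\frac54$, and $\sqrt3\,\Gamma_1,\dots,\sqrt3\,\Gamma_4$ are $\{I_z,I_x\}$, $\{I_z,I_y\}$, $I_x^2-I_y^2$, $\{I_x,I_y\}$. These matrices obey $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$ \cite{Avr88}, so that the zero-field splitting is $|\mathbf q|$. In the two eigenstates of the TLS, the nucleus evolves with $V_{0,1}=V(\mathbf q\mp\mathbf d/2)$. The vector $\mathbf q$ describes the mean EFG of the two wells, and $\mathbf d$ is $\Delta/E$ times their difference.

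We use the Gaussian isotropic ensemble of Czjzek \textit{et al.} \cite{Czj81}, which is widely applied in magnetic resonance of glasses \cite{dEs08}. For nucleus $j$, the components of $\mathbf q$ and $\mathbf d$ are independent centered Gaussians with variances $\sigma^2$ and $\delta_j^2$. This is the general isotropic Gaussian law for two statistically equivalent wells. We take different nuclei to be independent.

The nuclei multiply the two-pulse echo by $f=\prod_jf_j$, where \cite{Mim72,Par04}
\begin{equation}
f_j=\tfrac14\overline{{\rm tr}\,U_0^\dagger U_1^\dagger U_0U_1}
=1-\tfrac18\overline{\|[U_0,U_1]\|^2}. \label{fj}
\end{equation}
Here $U_i=e^{-iV_it_{\rm w}}$, $\|A\|^2={\rm tr}A^\dagger A$, and the bar is the ensemble average. The average is real because $\mathbf d\to-\mathbf d$ conjugates the trace. We assume that each nucleus is weakly perturbed, $\delta_j\ll\sigma$, but the total coupling
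\begin{equation}
\Lambda=\sum_j\delta_j^2/\sigma^2
\end{equation}
need not be small. From now on we use units with $\sigma=1$ and write $\omega$ for $\omega_{\rm Z}$ and $t$ for $t_{\rm w}$.

Our main result is that, for $\delta_jt\ll1$ and any $\omega$,
\begin{equation}
\ln f=-2\Lambda\int_{-\infty}^\infty d\Omega\,J(\Omega)\,\frac{\sin^4(\Omega t/2)}{\Omega^2}, \label{main}
\end{equation}
with the spectral function
\begin{equation}
J(\Omega)=\frac{\Omega}{6\omega^4}\big[h(\omega,2\omega)-h(2\omega,\omega)\big]. \label{J}
\end{equation}
In terms of $b=\Omega-c$ and the step function $\theta$,
\begin{align}
h(c,c')={}&e^{-b^2/2}\Big\{\sqrt{2/\pi}\;c'(c'^2-b^2-2)\nonumber\\
&+e^{c'^2/2}\big[\theta(c'-|b|)-{\rm erf}(c'/\sqrt2)\big]\nonumber\\
&\quad\times\big[(1-c^2)(c'^2-b^2)-2bc\big]\Big\}. \label{h}
\end{align}
Only the even part of $J$ matters. For $\delta_jt\gg1$ at fixed $\omega>0$, the same formula holds with $\sin^4$ replaced by $1/4$, and Eq.~(\ref{unif}) below covers all times in between. The error of Eq.~(\ref{main}), divided by $\Lambda$, vanishes uniformly in the field as $\max\delta_j$ and $\max\delta_jt$ tend to zero. The exponents of different isotopes add.

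The derivation has three steps. We begin with the statistics of the levels $\varepsilon_1\ge\dots\ge\varepsilon_4$ and eigenstates $|m\rangle$ of (\ref{V}). Let $T$ be time reversal, and let $C_{mn}=\langle m|Tn\rangle$, which is an antisymmetric unitary matrix. Every $4\times4$ matrix $A$ satisfies
\[
\sum_a\Gamma_aA\Gamma_a=2\,{\rm tr}A-A-2TA^\dagger T^{-1},
\]
as one checks on the basis $1$, $\Gamma_a$, $i\Gamma_a\Gamma_b$. Taking $A=|l\rangle\langle m|$ gives
\begin{equation}
\sum_a(\Gamma_a)_{kl}(\Gamma_a)_{mn}=2\delta_{kn}\delta_{lm}-\delta_{kl}\delta_{mn}-2C_{km}C_{nl}^*. \label{fierz}
\end{equation}
The transition with frequency $\Omega_{mn}=\varepsilon_m-\varepsilon_n$ therefore has the quadrupolar strength
\begin{equation}
s_{mn}\equiv\tfrac12\sum_a|(\Gamma_a)_{mn}|^2=1-|C_{mn}|^2 .
\end{equation}

The key point is that $|C_{mn}|^2$ is determined by the levels alone. To see this, let $V\otimes1+1\otimes V$ act on the antisymmetric states of two copies of the spin. Its six eigenvalues $\varepsilon_m+\varepsilon_n$ are $\pm\mu_k$, where $\mu_k=\varepsilon_1+\varepsilon_{k+1}$ and $k=1,2,3$. The pair with sum $\pm\mu_k$ has the transition frequency $|\mu_i\pm\mu_l|$, where $i$ and $l$ are the other two indices.

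The six-dimensional space consists of the singlet $|S\rangle=\frac12\sum_m|m\rangle|Tm\rangle$ and the quintet $|a\rangle=(\Gamma_a\otimes1)|S\rangle=(1\otimes\Gamma_a)|S\rangle$; compare Ref.~\cite{Wu03}. By the anticommutation rule, the quadrupole term maps $|S\rangle$ to $\sum_aq_a|a\rangle$ and $|a\rangle$ to $q_a|S\rangle$. The Zeeman term annihilates the singlet and has eigenvalues $0,\pm\omega,\pm2\omega$ on the quintet. We thus have a diagonal matrix bordered by one row and one column. With $r_1=q_1^2+q_2^2$ and $r_2=q_3^2+q_4^2$, its characteristic polynomial in $u=\lambda^2$ is
\begin{align}
D(u)&=\prod_k(u-\mu_k^2)=(u-\omega^2)(u-4\omega^2)\nonumber\\
&\quad\times\Big[u-q_0^2-\frac{r_1u}{u-\omega^2}-\frac{r_2u}{u-4\omega^2}\Big]. \label{D}
\end{align}
The singlet element of the resolvent is $\lambda(u-\omega^2)(u-4\omega^2)/D(u)$. Its residue at $\lambda=\varepsilon_m+\varepsilon_n=\pm\mu_k$ is the singlet weight $|C_{mn}|^2/2$ of that pair state. Hence $s_{mn}=s_k$, with
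\begin{equation}
s_k=1-\frac{(\mu_k^2-\omega^2)(\mu_k^2-4\omega^2)}{(\mu_k^2-\mu_i^2)(\mu_k^2-\mu_l^2)}. \label{s}
\end{equation}

Comparing coefficients in (\ref{D}) yields
\begin{align}
\textstyle\sum_k\mu_k^2&=5\omega^2+q_0^2+r_1+r_2,\nonumber\\
\textstyle\sum_{i<k}\mu_i^2\mu_k^2&=4\omega^4+\omega^2(5q_0^2+4r_1+r_2),\nonumber\\
\mu_1\mu_2\mu_3&=2\omega^2q_0, \label{sym}
\end{align}
where the last sign follows from ${\rm tr}V^3$. Since $D(\omega^2)=3\omega^4r_1$ and $D(4\omega^2)=-12\omega^4r_2$, the variables $(q_0,r_1,r_2)$ correspond one-to-one to the points of the box
\begin{equation}
\mu_1\ge2\omega\ge\mu_2\ge\omega\ge|\mu_3|. \label{box}
\end{equation}
The Jacobians of the left and right sides of (\ref{sym}) have moduli $4\Pi$ and $6\omega^4$, where $\Pi=\prod_{i<k}(\mu_i^2-\mu_k^2)$. Using $d^5q=\pi^2dq_0dr_1dr_2$, we obtain the probability density
\begin{equation}
p(\mu)=\frac{\Pi}{6\sqrt{2\pi}\,\omega^4}\exp\Big[\tfrac12\Big(5\omega^2-\sum_k\mu_k^2\Big)\Big]. \label{p}
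\end{equation}
Interlacing densities of this form are known for bordered antisymmetric random matrices \cite{For09,Def10}.

The second step is to expand (\ref{fj}) in the mixing of the eigenstates, without expanding the phases. We drop the index $j$ and put $W=V_1-V_0$. The overlap matrix of the two eigenbases is $1+X+O(d^2)$, where $X$ is antihermitian and $|X_{mn}|=|W_{mn}/\Omega_{mn}|$. Let $u_m$ and $u_m'$ be the eigenvalues of $U_0$ and $U_1$. In the eigenbasis of $V_0$,
\[
[U_0,U_1]_{mn}=(u_m-u_n)(u_n'-u_m')X_{mn}+O(d^2),
\]
with a remainder bounded independently of $t$. Consequently
\begin{align}
\tfrac18\|[U_0,U_1]\|^2={}&\sum_{m<n}|X_{mn}|^2\big[1-\cos\varphi_0-\cos\varphi_1\nonumber\\
&+\tfrac12\cos(\varphi_1+\varphi_0)\nonumber\\
&+\tfrac12\cos(\varphi_1-\varphi_0)\big]+O(d^3), \label{exp}
\end{align}
where $\varphi_{0,1}=t\,\Omega_{mn}(\mathbf q\mp\mathbf d/2)$.

To leading order, the first three cosines have the phases $\Omega_{mn}t$, $\Omega_{mn}t$, and $2\Omega_{mn}t$. The last has the phase $(W_{mm}-W_{nn})t$. By (\ref{fierz}), this Gaussian variable has variance $s_{mn}\delta^2t^2$ and is independent of $W_{mn}$. Since $|W_{mn}|^2$ averages to $s_{mn}\delta^2/2$, we find
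\begin{align}
1-f_j={}&2\delta^2\sum_{m<n}\overline{\frac{s_{mn}}{\Omega_{mn}^2}\,\Phi_{mn}}+o(\delta^2),\nonumber\\
\Phi_{mn}={}&\sin^4\frac{\Omega_{mn}t}{2}-\frac{1-e^{-s_{mn}\delta^2t^2/2}}{8}. \label{unif}
\end{align}
The $\sin^4$ term corresponds to Parshin's formula \cite{Par04}. The other term extends it beyond $\delta t\ll1$ and lowers the long-time value of $\Phi_{mn}$ from $3/8$ to $1/4$.

The error in (\ref{unif}) is uniform in both $\omega$ and $t$, in spite of near-degenerate levels. To show this, define
\begin{equation}
G(\mathbf q)=\sum_{m<n}s_{mn}/\Omega_{mn}^2 .
\end{equation}
For $\omega>0$ a degeneracy requires $r_1r_2=0$, so the segment from $\mathbf q-\mathbf d/2$ to $\mathbf q+\mathbf d/2$ almost surely meets none. Let $R$ be the parallel transport of the eigenvectors along it. Then $R^\dagger U_1R$ commutes with $U_0$, and for all $t$
\[
\|[U_0,U_1]\|^2\le16\|R-1\|^2\le16|\mathbf d|^2\!\int_{-1/2}^{1/2}\!d\xi\,G(\mathbf q+\xi\mathbf d).
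\]

The moment $\overline{G^{5/4}}$ is bounded uniformly in $\omega$ and vanishes for $\omega\to\infty$. Indeed, $\Pi$ is the product of the six frequencies, and these vanish only on edges of the box (\ref{box}), where the integral converges like $\int d\Omega\,\Omega^{2-5/2}$. For small $\omega$, the region $\mu_1<4\omega$ contributes $O(\omega^{5/2})$ by scaling. Outside it, four frequencies exceed $\mu_1/2$. The other two, $\mu_2\pm\mu_3$, scale as $\omega$ and carry the strength $s_1=O(\omega^2/\mu_1^2)$, so that $\omega$ cancels. For large $\omega$, all frequencies exceed $\omega/2$ except in the Gaussian tail $|\mathbf q|>\omega/2$.

Now take any sequence $\delta\to0$, with $\omega$ and $t$ varying arbitrarily, and pass to subsequences as needed. By H\"older's inequality, $\|[U_0,U_1]\|^2/\delta^2$ is uniformly integrable, and it is negligible if $\omega\to\infty$. For almost every $\mathbf q$, the eigenvectors are smooth in $(\mathbf q,\omega)$ down to $\omega=0^+$, because the Kramers doublets split in first order. The remainder in (\ref{exp}) therefore averages to $o(\delta^2)$. In each cosine we also dropped a part of the phase that is small relative to the phase itself. This can matter only if the phase diverges. Then the averages with and without that part both vanish by non-stationary phase, since $|\nabla_{\mathbf q}\Omega_{mn}|^2=s_{mn}$ is nonzero almost everywhere, as is the limit of $s_1/\omega^2$ for $\omega\to0$. This establishes (\ref{unif}).

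The third step is to evaluate $\sum_{m<n}\overline{s_{mn}F(\Omega_{mn})}$ for an even function $F$. According to (\ref{s}), the denominator of $s_k$ cancels against the density (\ref{p}). We have $\Pi s_1=K(\mu_1,\mu_2,\mu_3)$ and cyclic permutations, with the polynomial
\[
K(a,b,c)=(b^2-c^2)\big[a^2(5\omega^2-b^2-c^2)+b^2c^2-4\omega^4\big].
\]
Extend the box to both signs of $\mu_1$ and $\mu_2$. Let $\eta(a,b,c)$ be the totally antisymmetric function that equals $1$ for $|a|>2\omega>|b|>\omega>|c|$ and vanishes outside the permutations of this region. The average becomes
\begin{equation}
\frac{e^{5\omega^2/2}}{24\sqrt{2\pi}\,\omega^4}\int da\,db\,dc\;\eta\,K\,F(b+c)\,e^{-(a^2+b^2+c^2)/2}. \label{triple}
\end{equation}

At fixed $\Omega=b+c$, the smooth part of the integrand is a total derivative:
\begin{align*}
Ke^{-(b^2+c^2)/2}&=-\Omega\,(\partial_b-\partial_c)\big[Me^{-(b^2+c^2)/2}\big],\\
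M&=a^2(5\omega^2-b^2-c^2-2)\\
&\quad+b^2c^2-2bc+2-4\omega^4 .
\end{align*}
After an integration by parts, only the jumps of $\eta$ contribute. The symmetries $b\leftrightarrow c$ and $(b,c)\to(-b,-c)$ reduce them to four times the jumps of $-\eta$ at $c=\omega$ and $c=2\omega$. These are
\[
\pm\big[\theta(c'-|b|)-\theta(c'-|a|)\big],
\]
with the upper sign for $(c,c')=(\omega,2\omega)$ and the lower sign for $(2\omega,\omega)$. On both planes
\[
M=(a^2-1)(c'^2-b^2-2)+(1-c^2)(c'^2-b^2)-2bc.
\]
Integrate over $a$, using $(a^2-1)e^{-a^2/2}=-\partial_a(ae^{-a^2/2})$. The first term of $M$ gives the first line of (\ref{h}), and the remaining terms give the other two lines. Thus (\ref{triple}) equals $\int d\Omega\,JF$. Summing (\ref{unif}) over the nuclei, with $\ln f_j=f_j-1+O(\delta_j^4)$, completes the derivation of (\ref{main}).

We now discuss the field dependence, starting with weak fields, $\omega\ll1$. With $y=c'^2-b^2$, the term of (\ref{h}) that multiplies the step function is
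\begin{align}
&e^{y/2}(5\omega^2-\Omega^2-c^2y)\nonumber\\
&\quad=(5\omega^2-\Omega^2)+\tfrac12y\,(c'^2-c^2-\Omega^2)\nonumber\\
&\qquad+\tfrac18y^2(5\omega^2-4c^2-\Omega^2)+O(\omega^8). \label{step}
\end{align}
The first term drops out of the even part of $J$. The second describes transitions within the Kramers doublets. With $x=\Omega/\omega$, it contributes $\frac43\rho(x)dx$ to $Jd\Omega/\Omega^2$, where
\begin{equation}
\rho(x)=\begin{cases}(3-x^2)/8,&|x|\le1,\\(3-|x|)^2/16,&1\le|x|\le3,\end{cases}
\end{equation}
and $\rho=0$ otherwise. This calculated distribution takes the place of the fitted $p(x)$ and $b_\beta$ of Ref.~\cite{WFE}.

The rest of (\ref{h}) is smooth. Inserting $e^{c^2/2}{\rm erf}(c/\sqrt2)=\sqrt{2/\pi}\,(c+c^3/3+c^5/15+\dots)$ gives its contribution to the even part of $J$,
\begin{equation}
\phi(\Omega)\Big[\tfrac43\Omega^4+\omega^2\big(\Omega^6-\tfrac{23}3\Omega^4+\tfrac{20}3\Omega^2\big)\Big]+O(\omega^4), \label{smooth}
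\end{equation}
where $\phi$ is the standard normal density. As a check, (\ref{s}) implies the sum rule $\int J\,d\Omega=4$. The terms of order $\omega^2$ from (\ref{step}) and (\ref{smooth}) have the weights $\pm\frac43\omega^2$ and cancel, as they must.

The leading term of (\ref{smooth}) does not depend on the field. The function $\rho$ is the threefold convolution of the uniform density on $[-1,1]$, so its Fourier transform is $(\sin z/z)^3$. With $z=\omega_{\rm Z}t_{\rm w}$, the central peak is therefore
\begin{align}
f(B)&=f(0)\,e^{-\Lambda[1-L(z)]},\nonumber\\
L(z)&=\frac43\Big(\frac{\sin z}{z}\Big)^3-\frac13\Big(\frac{\sin2z}{2z}\Big)^3 . \label{peak}
\end{align}
At fixed $z$ this holds for any $\delta_jt$. The second term of $\Phi_{mn}$ is negligible within a doublet, where $s_1\delta^2t^2=O(\delta^2z^2)$, and is independent of the field for the other transitions. The peak has a flat top, $L=1-\frac{13}{30}z^4+\dots$, and $L$ falls to $\frac12$ at $z\approx1.35$ and to $\frac1{10}$ at $z\approx2.1$.

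For $1\ll t\ll1/\delta_j$, Eq.~(\ref{smooth}) gives $f(0)=e^{-\Lambda}$. The amplitude at the foot of the peak then obeys a relation without any parameter,
\begin{equation}
f_{\rm foot}=f(0)^2 . \label{square}
\end{equation}

The maximum at $B=0$ and its quartic onset were found in second order in Ref.~\cite{Par04}. They persist for any half-integer spin and arbitrarily large changes of the EFG. Assume only that the quadrupole splittings of $V_0$ and $V_1$ have a joint probability density, and let $t\to\infty$ at fixed $z$. Then the only terms of the trace in (\ref{fj}) that survive averaging contain a single doublet $\alpha$ of $V_0$ and a single doublet $\beta$ of $V_1$. By time reversal, their $2\times2$ overlap matrix is a real number $\chi_{\alpha\beta}$ times an SU(2) matrix, which we absorb in the basis. The field rotates the two doublets by angles $x_\alpha z$ and $x'_\beta z$ about axes that enclose an angle $\gamma_{\alpha\beta}$. The spin-$\frac12$ modulation formula \cite{Mim72} then gives
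\begin{align}
f_j&=\frac2{2I+1}\sum_{\alpha,\beta}\overline{\chi_{\alpha\beta}^4\,(1-2\kappa_{\alpha\beta}^2)},\nonumber\\
\kappa_{\alpha\beta}&=\sin\gamma_{\alpha\beta}\,\sin\frac{x_\alpha z}2\,\sin\frac{x'_\beta z}2 .
\end{align}
Hence $|f(B)|\le f(0)$ and $f(0)-f(B)=O(z^4)$ in this regime, for any number of nuclei. The approximation of Ref.~\cite{WFE} gives a quadratic onset instead.

Next we return to the Gaussian model and consider fields beyond the peak, $z\gg1$ and $t\gg1$. The oscillating terms average out, leaving
\begin{equation}
\ln f=-\tfrac34\Lambda\,\overline G(\omega),\qquad \overline G={\rm P}\!\!\int d\Omega\,\frac{J(\Omega)}{\Omega^2}, \label{plateau}
\end{equation}
where P denotes the principal value. For $\delta_jt\to\infty$, the factor $\frac34$ becomes $\frac12$. The term of order $\omega^2$ in (\ref{smooth}) adds $2\omega^2$ to $\overline G$. The third term of (\ref{step}) adds
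\begin{align*}
\frac{\omega^2}{48}\Big[&{\rm P}\!\!\int_{-1}^3\frac{dx}x(3-x)^2(1+x)^2(1-x^2)\\
&+\int_1^3\frac{dx}x(3-x)^2(x-1)^2(11+x^2)\Big],
\end{align*}
and the bracket equals $108\ln3-112$. Thus
\begin{equation}
\overline G=\tfrac83+\big(\tfrac94\ln3-\tfrac13\big)\omega^2+O(\omega^4).
\end{equation}
The coefficient of $\omega^2$ is positive, whereas $\overline G\to0$ for $\omega\to\infty$. The echo therefore keeps decreasing beyond the central peak and passes through a broad minimum before it recovers. This minimum lies at a fixed value of $\omega_{\rm Z}/\sigma$, independent of $\Lambda$ and the same in both time regimes.

In strong fields, $\omega\gg1$, we use $e^{c^2/2}{\rm erfc}(c/\sqrt2)\simeq\sqrt{2/\pi}/c$ and obtain $J\simeq2\phi(\Omega-\omega)+2\phi(\Omega-2\omega)$. Equation (\ref{main}) becomes
\begin{align}
\ln f&\simeq-\frac\Lambda{\omega^2}\big[4Y(\omega)+Y(2\omega)\big],\nonumber\\
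Y(\nu)&=\tfrac38-\tfrac12e^{-t^2/2}\cos\nu t+\tfrac18e^{-2t^2}\cos2\nu t .
\end{align}
For $t\ll1$ this reduces to Eq.~(4) of Ref.~\cite{Shu09}. For $t\gg1$ it gives the $B^{-2}$ law of Ref.~\cite{WFE}, together with its coefficient. In ordinary units,
\begin{equation}
\ln f\simeq-\frac{15}8\,\Lambda\Big(\frac{\hbar\sigma}{g\mu_{\rm N}B}\Big)^2 . \label{high}
\end{equation}

We have not fitted these results to measured curves, but three comparisons can be made directly.

(i) The width of the peak in $\ln f$ is fixed by the nuclear $g$ factor alone (Table~\ref{tab}). The first minima reported for borosilicate glasses lie where the calculated peaks of $^{11}$B and $^{23}$Na have fallen to about a tenth. Since $L(z)$ has no minimum there, this checks only the field scale.

(ii) For $z\ge\pi$ we have $|L(z)|<0.015$, so EFG disorder alone almost removes the side oscillations. Their absence, which was observed in Duran and tentatively ascribed to magnetic impurities \cite{Lud03}, thus does not by itself indicate local magnetic fields. Conversely, weakly coupled Gaussian spin-3/2 sites cannot produce a pronounced weak-field side maximum such as that of BK7. This is compatible with its assignment to $^{10}$B in Ref.~\cite{Shu09}.

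(iii) The BK7 data contain a component whose field scale does not change with $t_{\rm w}$. It was tentatively attributed to $^{23}$Na or $^{11}$B but not calculated \cite{Shu09}. Equation (\ref{plateau}) describes such a component. Where one isotope dominates, $\Lambda$ follows from (\ref{peak}) and $\sigma$ from (\ref{high}) or from magnetic resonance. The rest of the curve is then fixed.

\begin{table}[t]
\caption{Values of $Bt_{\rm w}$, in $10^{-9}$\,Ts, at which the peak function $L$ falls to $\frac12$ and $\frac1{10}$. The last column gives the first minimum reported for BK7 and Duran \cite{WFE,Lud03}, which contain both boron and sodium.}
\label{tab}
\begin{tabular}{lcccc}
\hline
 & $g$ & $L=\frac12$ & $L=\frac1{10}$ & $B_{\min}t_{\rm w}$ (meas.)\\
\hline
$^{7}$Li & 2.17 & 13 & 20 & \\
$^{11}$B & 1.79 & 16 & 24 & 22--28\\
$^{23}$Na & 1.48 & 19 & 29 & 22--28\\
$^{39}$K & 0.26 & 110 & 170 & \\
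\hline
\end{tabular}
\end{table}

In a real sample $\Lambda$ varies from one TLS to another. The echo is then still a decreasing function of the integral in (\ref{main}), so the positions of its extrema are unchanged, while (\ref{square}) becomes $f_{\rm foot}\ge f(0)^2$. The Gaussian ensemble is better suited to ionic sites, such as those of the alkalis, than to covalently bound boron. An alkali silicate glass probed with short pulses would therefore be the cleanest test. We have not solved the all-field problem for other spins, for strongly perturbed individual nuclei, or for pulses longer than $1/\sigma$.

In summary, we have obtained the disorder-averaged echo of a tunnel system weakly coupled to spin-3/2 nuclei at arbitrary magnetic field, with an error that vanishes uniformly in field and waiting time. The average can be done because the quadrupole matrix elements are rational functions of the levels, and their denominators cancel against the level density. The single function (\ref{J}) describes the zero-field peak, the broad minimum that follows it, and the approach to saturation.

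\end{document}
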